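\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\tnq}{\mathcal{T}_{nq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ptens}{\mathbin{\widehat{\otimes}}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Operator amenability of $\B(G)$ and its subalgebras]
{Operator amenability of Fourier--Stieltjes algebras and their invariant
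subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every locally compact group $G$, we determine all operator amenable,
closed, translation invariant subalgebras of the Fourier--Stieltjes algebra
$\B(G)$. In particular, $\B(G)$ is operator amenable if and only if $G$ is
amenable and has an open subgroup $H$ of finite index for which $\B(H)$ is a
sum of finitely many Fourier algebras. Runde and Spronk conjectured this with
$H=G$; we show that the passage to a subgroup cannot be avoided. We also prove
that the Rajchman algebra $\B_0(G)$ is operator amenable only if it equals
$\A(G)$, and that, for compactly generated $G$, the algebra $\B(G)$ is operator
amenable only if $G$ is compact.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and context}
The Fourier algebra $\A(G)$ and the Fourier--Stieltjes algebra $\B(G)$ of a
locally compact group $G$, both due to P.\ Eymard \cite{eymard}, are the
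counterparts under duality of the group algebra and the measure algebra.
Z.-J.\ Ruan \cite{ruan} proved that the operator amenability of $\A(G)$ is
equivalent to the amenability of $G$. Since only discrete groups can have
amenable measure algebras \cite{dgh}, it was expected for some time that only
compact groups could have operator amenable Fourier--Stieltjes algebras.
V.\ Runde and N.\ Spronk verified this for operator amenability constants
less than $5$ \cite{rs1}, but then found non-compact groups, such as the
$p$-adic motion group $\mathbb{T}_p\ltimes\mathbb{Q}_p$, for which $\B(G)$ is
operator amenable with constant $5$ \cite{rs2}.

In their examples, $\B(G)$ is the sum of two Fourier algebras. This led them to
conjecture, in \cite[Section 3]{rs2}, that $\B(G)$ is operator amenable
precisely when $G$ is amenable, $\B(G)$ equals its spine $\A^*(G)$, and the
semilattice $\tnq(G)$ over which the spine is graded is finite. They also
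suspected that the Rajchman algebra $\B_0(G)=\B(G)\cap\mathrm{C}_0(G)$ cannot
be operator amenable unless it equals $\A(G)$.

M.\ Ghandehari \cite{ghandehari} showed that $\B_0(G)$ fails to be operator
amenable for several classes of groups, among them the non-compact connected
SIN-groups. The strongest results on $\B(G)$ that we know of are those of
Spronk \cite{spronk}: if $\B(G)$ is operator amenable, then the Eberlein
compactification of $G$ has finitely many central idempotents, and the identity
component of $G$ is compact. This settles the problem for almost connected
groups.

Here we answer both questions for all locally compact groups. Our main result,
Theorem \ref{main}, says that a closed, translation invariant subalgebra of
$\B(G)$ is operator amenable if and only if it is spanned by the translates of
finitely many Fourier algebras of amenable groups, each pulled back to an open
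subgroup of finite index in $G$. It follows that the conjecture of Runde and
Spronk holds after passing to an open subgroup of finite index
(Theorem \ref{bg}), although it is false as stated (Example \ref{wreath}), and
that their suspicion about $\B_0(G)$ is correct (Corollary \ref{rajchman}).
Finally, we show that $\B(G)$ can only be operator amenable if every compact
subset of $G$ lies in a compact open subgroup (Theorem \ref{elliptic}). This
extends Spronk's theorem from almost connected to compactly generated groups.

Decomposing an algebra along the idempotents of its spectrum is an idea from
J.\ L.\ Taylor's theory of measure algebras \cite{taylorB}; the spectrum of
$\B(G)$ was studied in this spirit by M.\ E.\ Walter \cite{walter}. The
difficulty is to recognize the pieces as Fourier algebras. In Section
\ref{sec:radical}, we show that operator amenability rules out radical
quotients. In Section \ref{sec:taylor}, we extend to non-abelian groups a
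theorem of Taylor which guarantees that each piece contains a Fourier algebra.

\subsection{Definitions and notation}
By an \emph{invariant subalgebra} of $\B(G)$ we mean a non-zero, closed
subalgebra $\fA$ which is stable under left and right translations. By
\cite{arsac}, $\fA$ is the predual of $N=\pi(G)''$ for some unitary
representation $\pi$, with $u(g)=\pair{\pi(g)}{u}$. The annihilators of the
closed, translation invariant subspaces of $\fA$ are the weak$^*$ closed ideals
of $N$. We give $\fA$ its operator space structure as a predual, so that
$(\fA\ptens\fA)^*=N\vtens N$. The adjoint of the multiplication map
$m:\fA\ptens\fA\to\fA$ is a normal $^*$-homomorphism $\Gamma:N\to N\vtens N$
with $\Gamma(\pi(g))=\pi(g)\otimes\pi(g)$. We let $N$ act on $\fA$ by
$\pair{y}{x\cdot u}=\pair{yx}{u}$ and $\pair{y}{u\cdot x}=\pair{xy}{u}$.

A completely contractive Banach algebra $\fA$ is \emph{operator amenable} if
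and only if it has a bounded \emph{approximate diagonal} \cite{ruan}, i.e., a
bounded net $(d_\alpha)$ in $\fA\ptens\fA$ with
\[
 (a\otimes1)d_\alpha-d_\alpha(1\otimes a)\to0\quad\text{and}\quad
 m(d_\alpha)a\to a\qquad(a\in\fA).
\]
We use the following known facts; for (a) to (c), see \cite{ruan} and
\cite[Section 2.3]{rundeB}, whose proofs carry over to operator spaces.
\begin{itemize}
\item[(a)] Operator amenability is preserved by completely bounded
homomorphisms with dense range.
\item[(b)] It is inherited by closed ideals which are the range of a completely
bounded projection.
\item[(c)] It passes to unitizations and to operator projective tensor
products.
\item[(d)] If $\fA$ is commutative and operator amenable, with spectrum
$\sigma(\fA)$, then it has no non-zero bounded point derivations, and its
Gelfand transform has dense range in $\mathrm{C}_0(\sigma(\fA))$
(\cite{rundeU}; see also \cite[Corollary 2.6]{choi}).
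\end{itemize}

Let $H$ be an open subgroup of $G$, and let $\eta:H\to L$ be a continuous
homomorphism with dense range in a locally compact group. For $v\in\A(L)$, we
extend $v\circ\eta$ by zero to all of $G$. This defines a completely
contractive homomorphism $\A(L)\to\B(G)$ \cite[Proposition 3.1]{is1}, and we
write $\A_\eta$ for its range. The left regular representation of $L$ is
denoted by $\lambda_L$. We recall Herz's theorem \cite{herz} that
$\A(L)|_{L'}=\A(L')$ for every closed subgroup $L'$ of $L$.

\section{Radical quotients}\label{sec:radical}

There are commutative, radical, amenable Banach algebras \cite{read}. We shall
see that positivity excludes this phenomenon in our setting.

Let $\fA$ be an invariant subalgebra of $\B(G)$, and let $I$ be a proper,
closed, translation invariant ideal of $\fA$. Then $R=\fA/I$ is the predual of
the von Neumann algebra $M=I^\perp$, whose identity we denote by $1$ in this
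section. As $I$ is an ideal, $\Gamma$ restricts to a normal
$^*$-homomorphism $M\to M\vtens M$, possibly non-unital, which is the adjoint
of the multiplication of $R$. In particular, products of positive elements of
$R$ are positive.

\begin{lemma}\label{counting}
Suppose that $R$ has an approximate diagonal bounded by $C$, and let $n>C^2$ be
an integer. Then there is $\delta>0$ such that, for any states
$b_1,\dots,b_n\in R$, we have $\|b_ib_j\|>\delta$ for some $j<i$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with
\begin{equation}\label{delta}
 1-3\delta-nC\sqrt{\delta}>C/\sqrt{n},
\end{equation}
and assume that $b_1,\dots,b_n$ are states with $\|b_ib_j\|\le\delta$ whenever
$j<i$. Pick $d\in R\ptens R$ such that $\|d\|\le C$ and, for each $i$,
\[
 \|(b_i\otimes1)d-d(1\otimes b_i)\|\le\delta,\qquad
 \|m(d)b_i-b_i\|\le\delta.
\]
In a suitable normal representation of $M\vtens M$, we have
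$d=(\,\cdot\,\xi\,|\,\zeta)$ with $\|\xi\|^2=\|\zeta\|^2\le C$. Define a
positive element $\varphi\in R$ by
$\pair{x}{\varphi}=((x\otimes1)\xi\,|\,\xi)$, so that $\|\varphi\|\le C$.

Consider the projections $P=\Gamma(1)$ and
$Q=(\Gamma\otimes\id)(P)=(\id\otimes\Gamma)(P)$. We have $Q\le P\otimes1$.
Since $\pair{Q}{a\otimes b\otimes c}=\pair{1}{abc}$ and $R$ is commutative, $Q$
is invariant under permutations of its legs. Hence also $Q\le1\otimes P$ and
$Q\le P_{13}$. Set
\[
 w_i=(\id\otimes b_i)(P),\qquad k_i=(\id\otimes\id\otimes b_i)(Q).
\]
Then $0\le k_i\le w_i\otimes1\le1\otimes1$. For $x\in M$, let
\begin{align*}
 f_i(x)&=\pair{P(x\otimes1)}{d(1\otimes b_i)}=\pair{k_i(x\otimes1)}{d},\\
 g_i(x)&=\pair{P(x\otimes1)}{(b_i\otimes1)d}
        =\pair{Q(\Gamma(x)\otimes1)}{b_i\otimes d}.
\end{align*}
By the choice of $d$, we have $\|f_i-g_i\|\le\delta$, and
$f_i(1)=\pair{1}{m(d)b_i}$ is within $\delta$ of $1$. The Cauchy--Schwarz
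inequality yields
\begin{equation}\label{cs}
 |f_i(x)|^2\le C\pair{x^*w_ix}{\varphi},\qquad
 |g_i(x)|^2\le C\pair{x^*x}{b_i\varphi}.
\end{equation}

Put $c_j=(1-w_j)^{1/2}$, $y_1=1$, and $y_i=c_{i-1}\cdots c_1$ for $i\ge2$. Then
$y_i^*w_iy_i=y_i^*y_i-y_{i+1}^*y_{i+1}$, so that the first inequality in
\eqref{cs} gives
\begin{equation}\label{upper}
 \sum_{i=1}^n|f_i(y_i)|^2\le C\pair{1}{\varphi}\le C^2.
\end{equation}
On the other hand, $1-y_i=\sum_{j<i}c_{i-1}\cdots c_{j+1}(1-c_j)$, where the
$c_j$ are contractions and $(1-c_j)^2\le w_j$. Moreover,
$\pair{w_j}{b_i\varphi}=\pair{1}{b_ib_j\varphi}\le C\delta$ for $j<i$.
Applying the second inequality in \eqref{cs} to each summand, we obtain
$|g_i(1-y_i)|\le nC\sqrt\delta$. Therefore
\[
 |f_i(y_i)|\ge|f_i(1)|-|g_i(1-y_i)|-2\delta\ge1-3\delta-nC\sqrt\delta
\]
for each $i$. In view of \eqref{delta}, this contradicts \eqref{upper}.
\end{proof}

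\begin{proposition}\label{notradical}
If $R=\fA/I$ is operator amenable, then it has a character.
\end{proposition}

\begin{proof}
Let $n$ and $\delta$ be as in Lemma \ref{counting}, and let $a\in R$ be a
state. If $R$ has no character, then $\|a^k\|^{1/k}\to0$.

If $a$ is nilpotent, its last non-zero power is a multiple of a state $b$ with
$b^2=0$, and $b_1=\dots=b_n=b$ violates the lemma. Otherwise,
$\liminf_k\|a^{k+1}\|/\|a^k\|=0$, and we can successively choose
$k_1,\dots,k_n\ge1$ with
\[
 \|a^{k_i+1}\|\le\delta\,\|a^{k_i}\|\,\|a^{k_j}\|\qquad(j<i).
\]
As $\|a^{k_i+k_j}\|\le\|a^{k_i+1}\|$, the states $b_i=a^{k_i}/\|a^{k_i}\|$
violate the lemma.
\end{proof}

\section{Invariant subalgebras whose spectrum is the group}\label{sec:taylor}

For abelian $L$, Taylor proved that an invariant subalgebra of $\B(L)$ with
spectrum $L$ contains $\A(L)$ \cite{taylor,taylorB}; see \cite{laupham} for
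related results on Tauberian subalgebras over general groups. We need a version
of this theorem for arbitrary $L$. Our proof runs the
Fourier--Bros--Iagolnitzer inversion formula (compare \cite{bct}) inside the
Banach algebra.

For $u,v\in\mathbb{C}^n$, write $v\cdot u=\sum_jv_ju_j$. For $\omega$ in the
unit sphere $S$ of $\mathbb{R}^n$ and $T>0$, set
\begin{equation}\label{kernel}
 F_\omega=i\omega\cdot u-v\cdot u,\qquad
 \Psi_T=\int_0^Tt^{n-1}\int_Se^{tF_\omega}(1+i\omega\cdot v)\,d\omega\,dt.
\end{equation}
These formulae also make sense if the $u_j$ and $v_j$ are functions, or
elements of a unital, commutative Banach algebra. We have
\[
 \Psi_T=e^{-Tv\cdot u}\int_{|\xi|\le T}e^{i\xi\cdot u}\,d\xi.
\]
Indeed, both sides vanish for $T=0$, and their derivatives in $T$ agree by the
divergence theorem, applied to the vector field $\xi\mapsto ie^{i\xi\cdot u}v$.
Consequently,
\begin{equation}\label{decay}
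 |\Psi_T|\le(2T)^n\exp\bigl(-T(\re v\cdot u-|\im u|)\bigr).
\end{equation}

\begin{lemma}\label{fbi}
Let $U$ be an open neighborhood of $0$ in $\mathbb{R}^n$, and let
$u,v:U\to\mathbb{C}^n$ be smooth, with $u(x)=x+O(|x|^2)$, $v(0)=0$, and
$|\im u|<\re v\cdot u$ on $U\setminus\{0\}$. Then
\[
 \lim_{T\to\infty}\int f(x)\Psi_T(x)\,dx=(2\pi)^nf(0)
 \qquad(f\in\mathrm{C}_c^\infty(U)).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in\mathrm{C}_c^\infty(\mathbb{R}^n)$ equal to $1$ near $0$. By
\eqref{decay}, $\Psi_T\to0$ locally uniformly on $U\setminus\{0\}$. For any
small $s>0$, we may therefore replace $f$ by $f\chi(\cdot/s)$. Substituting
$x=sy$ and $\theta=st\omega$, we find that
\[
 \int f(x)\chi(x/s)\Psi_T(x)\,dx=\int_{|\theta|\le sT}J_s(\theta)\,d\theta,
\]
where, with $\omega=\theta/|\theta|$,
\[
 J_s(\theta)=\int f(sy)\chi(y)\bigl(1+i\omega\cdot v(sy)\bigr)
 e^{|\theta|F_\omega(sy)/s}\,dy.
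\]
The phase $F_\omega(sy)/s$ has non-positive real part. As $s\to0$, it tends to
$i\omega\cdot y$ with all derivatives, uniformly in $\omega$ and in $y$ in the
support of $\chi$. Integrating by parts $n+1$ times in the direction $\omega$,
we obtain $J_s(\theta)=O((1+|\theta|)^{-n-1})$, uniformly for small $s$. Hence
the limit in question exists and equals $\int J_s(\theta)\,d\theta$ for every
small $s$. By dominated convergence and Fourier inversion, this integral tends
to $(2\pi)^nf(0)$ as $s\to0$.
\end{proof}

\begin{theorem}\label{taylorthm}
Let $L$ be a locally compact group, and let $\fA\subseteq\B_0(L)$ be an
invariant subalgebra which is uniformly dense in $\mathrm{C}_0(L)$. If every
character of $\fA$ is the evaluation at a point of $L$, then
$\A(L)\subseteq\fA$.
\end{theorem}

\begin{proof}
By the Gleason--Yamabe theorem \cite{mz}, every neighborhood of the identity
contains a compact subgroup $K$ which is normal in an open subgroup $L_1$ such
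that $\Lambda=L_1/K$ is a connected Lie group. We regard functions on $\Lambda$
as functions on $L$ vanishing off $L_1$. It suffices to show that, for every
such pair, $\fA$ contains a dense subspace of $\Lp^2(\Lambda)$. For then the
left invariant space $\fA\cap\Lp^2(L)$ is dense in $\Lp^2(L)$. If $k$ lies in
this space and $h\in\mathrm{C}_c(L)$, then
\[
 x\mapsto\int_Lk(xy)h(y)\,dy=(\lambda_L(x)h\,|\,\bar k)
\]
is a Bochner integral of right translates of $k$ and thus belongs to $\fA$.
These coefficient functions span a dense subspace of $\A(L)$.

Let $X=K\backslash L$, and let $X^+=X\cup\{\infty\}$ be its one-point
compactification. Then $\Lambda$ is an open and closed subset of $X$. The
functions in $\fA$ which are constant on the cosets $Kx$ form a closed
subalgebra $\fA_K$. By averaging over $K$, it is dense in $\mathrm{C}_0(X)$.
We view its unitization $\fB$ as an algebra of functions on $X^+$. Since $\fB$
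is inverse closed in the unitization of $\fA$, the spectrum of any $f\in\fB$ is
$f(X^+)$. The group $\Lambda$ acts strongly continuously on $\fB$ by the
isometric automorphisms $\lambda(l)f=f(l^{-1}\,\cdot\,)$. For
$k\in\Lp^1(\Lambda)$, we write $k*f=\int k(l)\lambda(l)f\,dl$.

If $\Lambda$ is trivial, the holomorphic functional calculus, applied to a good
uniform approximation of $1_K$, shows that $1_K\in\fA$. Suppose, then, that
$n=\dim\Lambda\ge1$. Fix a basis $Y_1,\dots,Y_n$ of the Lie algebra, use the
coordinates $x\mapsto\exp(\sum_jx_jY_j)$ on a closed ball $V$ about the
identity $e$, and normalize Haar measure to have density $1$ at $e$. We shall
twice use Nelson's theorem \cite{nelson}: every strongly continuous
representation of a Lie group on a Banach space has a dense set of analytic
vectors, i.e., of vectors with real analytic orbit maps.

\emph{Step 1: the choice of $u$ and $v$.}
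Let $h\in\mathrm{C}_c^\infty(\Lambda)$. If $f\in\fA_K$ is analytic, then so is
$h*f$, because $h$ has compact support. Also, $f\mapsto h*f$ is bounded from
$\mathrm{C}_0(X)$ to the norm $\|\cdot\|_\infty+\|\cdot\|_{\mathrm{C}^2(V)}$.
Letting $h$ run through an approximate identity, we see that each function in
$\mathrm{C}_c^\infty(\Lambda)$ can be approximated in this norm by analytic
elements of $\fA_K$. The approximants can be corrected to have the right value
and first derivatives at $e$, since these are finitely many continuous linear
conditions.

Take a real-valued $\chi\in\mathrm{C}_c^\infty(\Lambda)$, supported in $V$ and
equal to $1$ near $e$, and define $u^0:X^+\to\mathbb{C}^n$ by
\[
 u^0=\chi x+i(1-\chi)(1,0,\dots,0).
\]
Then $u^0=x$ near $e$, and $e$ is the only zero of $u^0$. Hence
$|\im u^0|\le c|u^0|^2$ for some $c>0$. Put $v^0=2c\,\overline{u^0}$. By the
preceding paragraph and Taylor's formula, for each $\varepsilon>0$ there are
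$n$-tuples $u,v$ of analytic elements of $\fB$ with
$|u-u^0|+|v-v^0|\le\varepsilon|u^0|^2$ on $X^+$. We fix $\varepsilon$ so small
that
\begin{equation}\label{peak}
 \re v\cdot u-|\im u|\ge\tfrac{c}{2}|u^0|^2\quad\text{on }X^+.
\end{equation}
Note that $u=x+O(|x|^2)$ near $e$ and that $v(e)=0$. Define
$F_\omega,\Psi_T\in\fB$ by \eqref{kernel}. By \eqref{peak}, we have
$\re F_\omega\le-\frac c2|u^0|^2$.

\emph{Step 2: convergence in norm.}
Let $k$ be an analytic vector for the representation
$l\mapsto k*\delta_{l^{-1}}$ of $\Lambda$ on
$\Lp^1(\Lambda)\cap\mathrm{C}_0(\Lambda)$. Such $k$ are smooth functions, and
they form a dense subspace of $\Lp^2(\Lambda)$. We claim that $k*\Psi_T$
converges in $\fB$ as $T\to\infty$.

Fix $j$. For real $z$, put $\alpha_z=\lambda(\exp(-zY_j))$ and
$k_z=k*\delta_{\exp zY_j}$, so that $k*f=k_z*\alpha_zf$ for all $f\in\fB$. The
functions $z\mapsto k_z,\,\alpha_zu,\,\alpha_zv$ extend holomorphically to a
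disc about $0$. With
$F_{\omega,z}=i\omega\cdot\alpha_zu-\alpha_zv\cdot\alpha_zu$, we have
\begin{equation}\label{shift}
 k*\bigl(e^{tF_\omega}(1+i\omega\cdot v)\bigr)
 =k_z*\bigl(e^{tF_{\omega,z}}(1+i\omega\cdot\alpha_zv)\bigr)
\end{equation}
for real $z$, and hence for all $z$ in this disc. Moreover,
$F_{\omega,z}=F_\omega+zD_\omega+O(|z|^2)$ in $\fB$, uniformly in $\omega$,
where $D_\omega\in\fB$ depends continuously on $\omega$ and
$D_\omega(e)=i\omega_j$.

Let $\omega$ range over one of the two caps
$\{\omega\in S:\pm\omega_j\ge n^{-1/2}\}$, and take $z=\pm ir$ with $r>0$. On a
neighborhood $W$ of $e$ independent of $\omega$, we have
$\re(\pm iD_\omega)\le-\frac12n^{-1/2}$, and thus
$\re F_{\omega,z}\le-\frac r2n^{-1/2}+O(r^2)$. Off $W$, we have
$\re F_{\omega,z}\le-c'+O(r)$ for some $c'>0$. So, for a small fixed $r$, the
$F_{\omega,z}$ form a compact subset of $\fB$, and their spectra lie in a
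half-plane $\{\re\zeta\le-2\delta\}$ with $\delta>0$. Cauchy's formula along a
fixed contour in $\{\re\zeta\le-\delta\}$ gives
$\|e^{tF_{\omega,z}}\|=O(e^{-\delta t})$, uniformly on the cap.

The $2n$ caps cover $S$. Hence the left-hand side of \eqref{shift} decays
exponentially in $t$, uniformly on $S$, and the claim follows from
\eqref{kernel}.

\emph{Step 3: the limit.}
By \eqref{decay} and \eqref{peak}, $\Psi_T\to0$ uniformly off each neighborhood
of $e$. Thus $k*\Psi_T\to0$ pointwise on $X^+\setminus\Lambda$. For
$l\in\Lambda$, and with $\Delta$ denoting the modular function, a cut-off and
Lemma \ref{fbi} give
\[
 (k*\Psi_T)(l)=\int_\Lambda k(ly^{-1})\Delta(y)^{-1}\Psi_T(y)\,dy
 \longrightarrow(2\pi)^nk(l).
\]
By Step 2, it follows that $k\in\fA_K$, which completes the proof.
\end{proof}

\section{Operator amenable invariant subalgebras}\label{sec:main}

\subsection{Idempotents in the spectrum}
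Let $\fA=N_*$ be an invariant subalgebra of $\B(G)$. Its spectrum is
\[
 \sigma(\fA)=\{s\in N\setminus\{0\}:\Gamma(s)=s\otimes s\}.
\]
It contains $\pi(G)$, and $\sigma(\fA)\cup\{0\}$ is closed under products and
adjoints. For $s\in\sigma(\fA)$, the maps $u\mapsto s\cdot u$ and
$u\mapsto u\cdot s$ are completely contractive endomorphisms of the algebra
$\fA$. We write $E$ for the set of projections in $\sigma(\fA)$.

Part (ii) of the next lemma is a variant of the estimates for semilattice
algebras in \cite{ghs}, which were applied to central idempotents in
\cite{spronk}.

\begin{lemma}\label{idempotents}
Suppose that $\fA$ has an approximate diagonal bounded by $C$. Then:
\begin{itemize}
\item[(i)] $s^*s$ and $ss^*$ lie in $E$ for each $s\in\sigma(\fA)$, and the
elements of $E$ commute;
\item[(ii)] $E$ is finite, and $4|E|-3\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $s\in\sigma(\fA)$ is positive, then $x=s\log s$ satisfies
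$\Gamma(x)=x\otimes s+s\otimes x$, i.e., $x$ is a point derivation. By (d),
$x=0$, so that $s$ is a projection. This proves the first assertion. For
$p,q\in E$, it also shows that $pqp$ is a projection. Hence
$\|(1-p)qp\|^2=\|pqp-(pqp)^2\|=0$, and $p$ and $q$ commute.

(ii) By (i), every finite subset of $E$ is contained in a finite set
$F\subseteq E$ such that $1\in F$ and $F\cup\{0\}$ is closed under products.
The projections
\begin{equation}\label{zp}
 z_p=p\prod_{q\in F,\,q<p}(1-q)\qquad(p\in F)
\end{equation}
are pairwise orthogonal, and $p=\sum_{q\le p}z_q$. Therefore
$z_p=\sum_{q\le p}\mu(q,p)q$, where $\mu$ is the M\"obius function of the
ordered set $F$.

Let $(d_\alpha)$ be the approximate diagonal. Applying characters to its
defining relations, we see that $\pair{p\otimes q}{d_\alpha}\to\delta_{p,q}$
for $p,q\in F$. Thus
\[
 \pair{z_p\otimes z_{p'}}{d_\alpha}\longrightarrow
 c(p,p'):=\sum_{q}\mu(q,p)\mu(q,p').
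\]
Since $\sum_{p'}z_{p'}=1$, we have $\sum_{p'}c(p,p')=\mu(1,p)=\delta_{p,1}$.
Using the orthogonality of the projections $z_p\otimes z_{p'}$, we conclude
that
\[
 C\ge\sum_{p,p'}|c(p,p')|\ge2\sum_pc(p,p)-1=2\sum_{q\le p}\mu(q,p)^2-1.
\]
Now $\mu(q,q)=1$ for all $q$, and each $q\ne1$ has an immediate successor $p$,
for which $\mu(q,p)=-1$. Hence $C\ge2(2|F|-1)-1=4|F|-3$.
\end{proof}

\subsection{The structure theorem}
Suppose that $\fA$ is operator amenable, and define $z_p$ by \eqref{zp} with
$F=E$. As characters are linearly independent, $z_p\ne0$. The group $G$ acts
continuously on the finite set $E$ by $g.p=\pi(g)p\pi(g)^*$. The stabilizer
$G_p$ of $p$ is thus an open subgroup of finite index. Since
$\pi(g)z_p\pi(g)^*=z_{g.p}$, we have
\begin{equation}\label{orth}
 z_q\pi(g)z_p=0\quad\text{unless }q=g.p.
\end{equation}
Set $R_p=z_p\cdot\fA\cdot z_p$.

\begin{proposition}\label{corner}
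For each $p\in E$, there are an amenable, locally compact group $L_p$ and a
continuous homomorphism $\eta_p:G_p\to L_p$ with dense range such that
$R_p=\A_{\eta_p}$.
\end{proposition}

\begin{proof}
The algebra $\fA_p=p\cdot\fA\cdot p$ is operator amenable by (a). The space
\[
 R_p=\{u\in\fA_p:q\cdot u=u\cdot q=0\text{ for all }q\in E\text{ with }q<p\}
\]
is a closed ideal of $\fA_p$ and the range of the completely contractive
projection $u\mapsto z_p\cdot u\cdot z_p$. By (b), it is operator amenable. Its
dual is $M_p=z_pNz_p$.

Next, we compute $\sigma(R_p)$. The set
$U_p=\{s\in\sigma(\fA):s^*s=ss^*=p\}$ is a group. Conjugation by $s\in U_p$
permutes $\{q\in E:q<p\}$, so that $s$ commutes with $z_p$. Hence $z_ps$ is a
unitary in $M_p$ and a character of $R_p$. Conversely, a character of $R_p$
extends to $\fA_p$, and is therefore of the form $z_psz_p$ with
$s=psp\in\sigma(\fA)$. Then $s^*s\in E$, $s^*s\le p$, and $s^*sz_p\ne0$, which
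forces $s^*s=p$. Likewise $ss^*=p$, so that $s\in U_p$.

Thus $L_p:=\sigma(R_p)=z_pU_p$ is a group of unitaries in $M_p$. It is locally
compact in the weak$^*$ topology, which agrees with the strong topology on
unitaries. So $L_p$ is a locally compact group, and $\eta_p(g)=z_p\pi(g)$
defines a continuous homomorphism $G_p\to L_p$. By \eqref{orth}, its range
generates $M_p$, and each $u\in R_p$ is the extension by zero of
$\hat u\circ\eta_p$, where $\hat u$ is the Gelfand transform of $u$.

The inclusion $L_p\subseteq M_p$ is a continuous unitary representation which
generates $M_p$. Hence the Gelfand transform identifies $R_p$ completely
isometrically with an invariant subalgebra of $\B(L_p)$. This subalgebra lies
in $\B_0(L_p)$, has spectrum $L_p$, and is dense in $\mathrm{C}_0(L_p)$ by (d).
By Theorem \ref{taylorthm}, it contains $\A(L_p)$. The quotient $R_p/\A(L_p)$
is operator amenable, and it has no character because no point of $L_p$
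annihilates $\A(L_p)$. By Proposition \ref{notradical}, $R_p=\A(L_p)$.

Ruan's theorem now shows that $L_p$ is amenable. Finally, no non-zero element
of the regular algebra $\A(L_p)$ vanishes on $\eta_p(G_p)$, so that $\eta_p$
has dense range.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a locally compact group. For an invariant subalgebra $\fA$ of
$\B(G)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\fA$ is operator amenable;
\item[(ii)] there are open subgroups $G_1,\dots,G_n$ of finite index in $G$,
amenable, locally compact groups $L_1,\dots,L_n$, and continuous homomorphisms
$\eta_j:G_j\to L_j$ with dense range such that $\fA$ is the linear span of the
left translates of $\A_{\eta_1},\dots,\A_{\eta_n}$.
\end{itemize}
If $\fA$ has an approximate diagonal bounded by $C$, we can take
$n\le(C+3)/4$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Each $u\in\fA$ is the sum of the functions
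$z_p\cdot u\cdot z_q$ with $p,q\in E$. By \eqref{orth}, such a function is zero
unless $q=t.p$ for some $t\in G$. In that case,
\[
 (z_p\cdot u\cdot z_q)(g)=\pair{\pi(t)z_p\pi(t^{-1}g)z_p}{u}=v(t^{-1}g),
\]
where $v=z_p\cdot(u\cdot\pi(t))\cdot z_p\in R_p$. Thus $\fA$ is spanned by the
left translates of the algebras $R_p$. Proposition \ref{corner} gives (ii) with
$n=|E|$, and Lemma \ref{idempotents} gives the bound on $n$.

(ii) $\Rightarrow$ (i): Each $\A_{\eta_j}$ is stable under translation by
$G_j$ and so has only finitely many left translates. Each of these is the image
of the operator amenable algebra $\A(L_j)$ under a completely contractive
homomorphism. Multiplying these homomorphisms, we obtain a completely bounded
homomorphism from a finite operator projective tensor product of unitized
Fourier algebras onto the unitization of $\fA$. By (c), (a), and (b), $\fA$ is
operator amenable.
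\end{proof}

\begin{remark}
If $\B(G)$ is operator amenable and $|E|=1$, then $\B(G)$ is a unital Fourier
algebra, so that all its elements are almost periodic and $G$ is compact. Lemma
\ref{idempotents} thus contains the lower bound $5$ of \cite{rs1} for
non-compact groups, which is attained by the examples of \cite{rs2}.
\end{remark}

\section{Operator amenability of $\B(G)$ and $\B_0(G)$}

\subsection{The spine}
The spine $\A^*(G)$ of M.\ Ilie and Spronk \cite{is2} is the closed linear span
of the algebras $\A_\eta$ with $\eta$ defined on all of $G$. Each of them is
contained in a maximal one, and $\A^*(G)$ is the $\ell^1$-direct sum of the
maximal ones, which are indexed by $\tnq(G)$. (The description of $\tnq(G)$
used in \cite{rs2} was amended in the corrigenda to \cite{is2}.) Therefore,
$\B(G)=\A^*(G)$ with $\tnq(G)$ finite if and only if $\B(G)$ is the sum of
finitely many algebras $\A_\eta$ with $\eta$ defined on $G$.

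\begin{theorem}\label{bg}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $\B(G)$ is operator amenable;
\item[(ii)] $G$ is amenable and has an open, normal subgroup $H$ of finite
index such that $\B(H)=\A^*(H)$ and $\tnq(H)$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): By (b), $\A(G)$ is operator amenable, so that $G$ is
amenable. Take $\eta_j:G_j\to L_j$ as in Theorem \ref{main}, and let $H$ be an
open, normal subgroup of finite index which is contained in every $G_j$. Since
$H$ is open, $\B(G)|_H=\B(H)$. A left translate of $\A_{\eta_j}$ either
vanishes on $H$ or equals $\A_{\eta_j}$. By Herz's theorem,
$\A_{\eta_j}|_H=\A(L_j')\circ\eta_j|_H$, where $L_j'$ is the closure of
$\eta_j(H)$. Hence $\B(H)$ is the sum of these $n$ algebras.

(ii) $\Rightarrow$ (i): Write $\B(H)=\sum_{j=1}^n\A(L_j)\circ\eta_j$, where
$\eta_j:H\to L_j$ has dense range. As $H$ is amenable, so is each $L_j$. Since
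$\B(G)$ is spanned by the left translates of $1_H\B(G)\cong\B(H)$, Theorem
\ref{main} applies.
\end{proof}

In general, we cannot take $H=G$.

\begin{example}\label{wreath}
Fix a prime $p$, let $\mathbb{O}_p$ be the ring of $p$-adic integers and
$\mathbb{T}_p$ its group of units, and put
$P=\mathbb{T}_p\ltimes\mathbb{Q}_p$. Let
\[
 G=(P\times P)\rtimes\mathbb{Z}/2\mathbb{Z},
\]
where $\mathbb{Z}/2\mathbb{Z}$ exchanges the factors. We claim that $\B(G)$ is
operator amenable, although $\B(G)\ne\A^*(G)$.

By \cite[Proposition 2.1 and its proof]{rs2}, every unitary representation of
$P$ is a direct sum of irreducible ones, each of which either factors through
$\mathbb{T}_p$ or is contained in $\lambda_P$. Decomposing a representation of
$H=P\times P$ into isotypic components for the first factor, and then
decomposing the multiplicity spaces under the second, we see that it is a
direct sum of outer tensor products of such representations. So $\B(H)$ is the
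sum of the pull-backs of the Fourier algebras of $P\times P$,
$P\times\mathbb{T}_p$, $\mathbb{T}_p\times P$, and
$\mathbb{T}_p\times\mathbb{T}_p$. As $G$ is solvable, $\B(G)$ is operator
amenable by Theorem \ref{bg}.

Now let $a_n=p^{-n}\in\mathbb{Q}_p\subseteq P$, $g_n=(a_n,e)$, and
$h_n=(e,a_n)$. Taking limits along a fixed free ultrafilter, define a bounded
functional on $\B(G)$ by
\[
 \Theta(u)=\lim_m\lim_n\bigl(u(h_m^{-1}h_n)-u(g_m^{-1}g_n)\bigr).
\]
Let $\eta:G\to L$ be a continuous homomorphism, and let $v\in\A(L)$. The
sequences $(\eta(g_n))$ and $(\eta(h_n))$ are conjugate by a single element.
Along the ultrafilter, they therefore either both converge or both tend to
infinity. The two double limits in $\Theta(v\circ\eta)$ are both $v(e)$ in the
first case and both $0$ in the second. Thus $\Theta$ annihilates $\A^*(G)$.
However, $U=(\mathbb{T}_p\ltimes\mathbb{O}_p)\times P$ is an open subgroup of
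$G$, so that $1_U\in\B(G)$, and $\Theta(1_U)=1$.
\end{example}

\subsection{The Rajchman algebra}

\begin{corollary}\label{rajchman}
Every operator amenable invariant subalgebra of $\B(G)$ which is contained in
$\B_0(G)$ is contained in $\A(G)$. In particular, $\B_0(G)$ is operator
amenable if and only if $G$ is amenable and $\B_0(G)=\A(G)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Ruan's theorem, it is enough to show that
$\A_\eta\subseteq\mathrm{C}_0(G)$ implies $\A_\eta\subseteq\A(G)$. Every
compact subset of the target $L$ of $\eta$ lies in a set $\{v=1\}$ with
$v\in\A(L)$. Its preimage is closed and lies in the compact set
$\{v\circ\eta=1\}$, so that $\eta$ is proper. Hence the compactly supported
elements of $\A(L)$, which are dense, are mapped to compactly supported
elements of $\B(G)$, and these belong to $\A(G)$.
\end{proof}

\subsection{Compactly generated groups}
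Besides Spronk's theorem on the identity component, we need two results on
reduced cohomology. Let $L$ be second countable and locally compact.
\begin{itemize}
\item If $L$ is compactly generated and does not have property (T), then
$\overline{H}^1(L,\rho)\ne0$ for some irreducible unitary representation $\rho$
\cite{shalom}.
\item If $L$ is unimodular, amenable, and non-compact, then
$\overline{H}^1(L,\lambda_L)=0$ \cite[Theorem C and the comment after Corollary
E]{kpv}.
\end{itemize}
We write $\B_{ap}(L)$ for the almost periodic part of $\B(L)$. It is the
pull-back of the Fourier algebra of the almost periodic compactification of
$L$.

\begin{theorem}\label{elliptic}
If $\B(G)$ is operator amenable, then every compact subset of $G$ is contained
in a compact open subgroup. In particular, if $G$ is compactly generated, then
$\B(G)$ is operator amenable if and only if $G$ is compact.
\end{theorem}

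\begin{proof}
For compact $G$, we have $\B(G)=\A(G)$, which is operator amenable. By (a),
operator amenability of $\B(G)$ passes to open subgroups. So it suffices to
derive a contradiction from the assumption that $G$ is compactly generated and
non-compact, and that $\B(G)$ is operator amenable.

We use the notation of Section \ref{sec:main} with $\fA=\B(G)$. Let $H$ be the
kernel of the action of $G$ on $E$. The dual of $\B(H)$ embeds into $N$ as
$\pi(H)''$, so the projections in $\sigma(\B(H))$ belong to $E$ and commute
with $\pi(H)$. Replacing $G$ by $H$, we may thus suppose that all $p\in E$ are
central. Then $G_p=G$ and $\B(G)=\bigoplus_pR_p$. Since $\A(G)$ does not
consist of almost periodic functions, some $L_p$ is non-compact. Choose $p$
minimal with this property. The group $L=L_p$ is amenable and compactly
generated, and we claim that
\begin{equation}\label{two}
 \B(L)=\B_{ap}(L)+\A(L).
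\end{equation}
Let $w\in\B(L)$, and put $u=w\circ\eta_p$. For $r\in R_p$, we have $ur\in R_p$
and hence $ur=p\cdot(ur)=(p\cdot u)r$. As $R_p$ has no common zero in $G$, it
follows that $u=p\cdot u=\sum_{q\le p}z_q\cdot u$. Here
$z_p\cdot u=v\circ\eta_p$ with $v\in\A(L)$, and the other terms are almost
periodic by the minimality of $p$. Since $\eta_p$ has dense range, $w-v$ is
almost periodic. This proves \eqref{two}.

By Theorem \ref{main}, $\B(L)$ is operator amenable, so that the identity
component of $L$ is compact \cite{spronk}. By averaging, \eqref{two} passes to
quotients by compact normal subgroups. In view of the Kakutani--Kodaira
theorem, we may therefore suppose that $L$ is totally disconnected and second
countable.

Next, every continuous homomorphism $\theta:L\to\mathrm{GL}(k,\mathbb{C})$ has
finite range. Indeed, its kernel is open, so that $\theta(L)$ is a finitely
generated linear group. If it were infinite, it would contain an element
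$\theta(g)$ of infinite order, by Schur's theorem. Then $g$ would generate a
discrete copy of $\mathbb{Z}$ in $L$. Each element of $\B(\mathbb{Z})$ would
extend, through the discrete group $L/\ker\theta$, to an element of $\B(L)$. By
\eqref{two} and Herz's theorem, we would have
$\B(\mathbb{Z})=\B_{ap}(\mathbb{Z})+\A(\mathbb{Z})$. This is false, as there
are continuous singular measures on the circle.

It follows that $L$ is unimodular and that each of its affine isometric actions
on a finite-dimensional Hilbert space has a fixed point. Being amenable and
non-compact, $L$ does not have property (T). So there is an irreducible $\rho$
with $\overline{H}^1(L,\rho)\ne0$, and $\rho$ must be infinite-dimensional. The
central projection of $\B(L)^*$ associated with $\rho$ annihilates
$\B_{ap}(L)$. By \eqref{two}, the coefficients of $\rho$ lie in $\A(L)$, i.e.,
$\rho$ is contained in $\lambda_L$. Hence $\overline{H}^1(L,\lambda_L)\ne0$,
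which is a contradiction.
\end{proof}

\begin{remark}
The criterion in Theorem \ref{bg} is a condition on the unitary representations
of $G$. Theorem \ref{elliptic} restricts the groups which can satisfy it, but
we do not have a list of these groups. Nor have we determined the operator
amenability constant in general, beyond the lower bound of Lemma
\ref{idempotents}.
\end{remark}

\end{document}
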